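# Prompt Response from Inspiral to Plunge in Schwarzschild Spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** The waveform of a source orbiting a Schwarzschild black hole is the sum of a prompt response, dynamically excited quasinormal modes, and a tail. Numerical work near the innermost stable circular orbit found a prompt response about 1.2 times the mode contribution, and a negligible tail. We derive the sizes of these components analytically, at large orbital radius $r$ and at large multipole number $\ell$. In both limits they are far larger than their sum. The ratio of the prompt response to the full signal grows as $r^{\ell/2-1}\ln r$, and the prompt response alone has infinite luminosity on every stable circular orbit. We then construct an exact decomposition, defined for any trajectory, that removes these cancellations and preserves the free ringing. On circular orbits of speed $v$, its prompt response is the waveform up to relative order $v^3\ln v$, its tail is the post-Newtonian hereditary tail, and its modes enter at relative order $v^{2\ell+5}$. Its odd-parity multipole sum converges down to the last stable orbit. Near the horizon, its prompt response is exactly a retarded multipole formula.

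## I. Introduction

The inspiral of a compact binary is described by post-Newtonian (PN) theory, and its ringdown by the quasinormal modes (QNMs) of the remnant black hole (BH). At small mass ratio a single Green's function governs both stages. Its division into a prompt response, QNMs and a tail [1, 2] should therefore explain how one description passes into the other.

This division is now well understood for the Green's function itself. The QNM expansion starts when a signal reflected at $r_*=0$ reaches the observer [3–5]. The earlier, prompt part has a contour representation [6], and its post-Minkowskian and small-frequency expansions are known [7, 8]. Less is known about waveforms. For a plunge from the innermost stable circular orbit (ISCO), Ma [9] found numerically that the prompt response exceeds the QNMs by a factor of about 1.2, that the two partly cancel, and that the tail is negligible. De Amicis *et al.* [5] found that the QNM signal is not smooth when the particle crosses $r_*=0$, and that its overtone sum converges poorly before then. Su *et al.* [10] extended the construction to Kerr and left the size of each component as an open question. Other reorganizations of the plunge signal appear in [11, 12].

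Here we compute these sizes in two limits and use the result to build a better decomposition. We call the split of [5, 6, 9] *standard* and the new one *subtracted*. For circular orbits with $v=r^{-1/2}$, our results are as follows.

| Quantity | Standard | Subtracted |
|---|---|---|
| Prompt / full signal, $v\to0$ | $\propto v^{2-\ell}\ln v$ | $1+O(v^3\ln v)$ |
| Tail / full signal | $\propto v^{2-\ell}\ln v$ | PN tail factor |
| Each QNM / full signal | $\propto v^{2-\ell}$ | $O(v^{2\ell+5})$ |
| Prompt response, $\ell=m\to\infty$, $r\ge6$ | of order $\ell^{-3/2}$ | $\le e^{C\sqrt\ell}(e/4)^\ell$ |
| Its odd-parity luminosity | infinite | finite |

Subtraction is a familiar device from dispersion relations and from the mode-acceleration method of structural dynamics. Su *et al.* [10] also noted that splitting the curvature and splitting the metric give different decompositions. We identify the subtraction that the BH problem requires and establish its properties.

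Section II derives uniform estimates for the Green's function. Section III applies them to the standard decomposition, Sec. IV constructs the subtracted one, and Sec. V concludes. We use units with $M=1$ and write $x=r_*=r+2\ln(r/2-1)$, $f=1-2/r$ and $L=\ell(\ell+1)$, with $\ell\ge2$. The harmonic numbers are $H_\ell$, Euler's constant is $\gamma$, and $C$ denotes constants independent of the large parameter.

## II. Green's Function of the Regge–Wheeler Equation

### A. Green's function decomposition

We consider
$$
[-\partial_t^2+\partial_x^2-V]\Psi=F(t)\,\delta(x-x_p(t)),\qquad V=f\left(\frac{L}{r^2}-\frac6{r^3}\right). \tag{1}
$$
The signal at null infinity is $\Psi(u)=\int dt\,G(u-t;x_p(t))F(t)$, where
$$
G(s;x)=\int\frac{d\omega}{2\pi}e^{-i\omega s}\hat G,\qquad \hat G=\frac{R^{\rm in}_\omega(x)}{2i\omega A^{\rm inc}} . \tag{2}
$$
Here $R^{\rm in}=A^{\rm inc}R^{\rm down}+A^{\rm ref}R^{\rm up}$ tends to $e^{-i\omega x}$ at the horizon, and $R^{\rm up/down}\to e^{\pm i\omega x}$ at infinity. The kernel $G$ vanishes for $s<-x$ and decays as $s^{-\ell-2}$ [1]. The standard split is
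$$
G^{\rm P}=\Theta(|x|-s)\,G,\qquad G^{\rm L}=\Theta(s-|x|)\,G . \tag{3}
$$
The first term is the prompt response. The second, which we call the late part, contains the QNMs and the tail.

We use three known low-frequency results [13, 14]. As $\omega\to0$ with ${\rm Re}\,\omega\ge0$ and $r$ fixed,
$$
\hat G=-\frac{(-i\omega)^\ell R_0(r)}{(2\ell+1)!!}\,[1+O(\omega\ln\omega)], \tag{4}
$$
$$
S\equiv(-1)^{\ell+1}\frac{A^{\rm ref}}{A^{\rm inc}}=e^{4i\omega(\ln4\omega-\beta_\ell)}[1+O(\omega^2)],\qquad \beta_\ell=H_\ell-\gamma+\frac12-\frac2L . \tag{5}
$$
The static solution is a Jacobi polynomial, $R_0\propto r^3P^{(0,4)}_{\ell-2}(r-1)$, normalized so that $R_0\sim r^{\ell+1}$. For $\omega=mr^{-3/2}$ with $m\neq0$ and $r\to\infty$,
$$
\hat G=-\frac{(-i\omega)^\ell r^{\ell+1}}{(2\ell+1)!!}\,[1+O(v^2)], \tag{6}
$$
and this may be differentiated in $r$ at fixed $\omega$.

The same formulas hold for the Zerilli equation, with its own static solution and with $\beta_\ell$ lowered by $6/[L(L-2)]$. Our fixed-$\ell$ results hold for both parities. The large-$\ell$ results are derived for Eq. (1).

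### B. Distant sources

We first estimate the late part for large $x$, uniformly in the delay $q=s-x>0$.

Choose $0<\sigma_0<1/4$ so that $A^{\rm inc}$ has no zero in $-\sigma_0\le{\rm Im}\,\omega\le0$. This is possible because $|A^{\rm inc}|\ge1$ on the real axis, $A^{\rm inc}\to\infty$ at the origin, and $A^{\rm inc}\to1$ at large ${\rm Re}\,\omega$. In the last limit $S=O(1/\omega)$.

Lower the contour in Eq. (2) to ${\rm Im}\,\omega=-\sigma_0$, wrapping it around the cut on the negative imaginary axis. The $R^{\rm down}$ term is analytic in the lower half plane, so its integral along the horizontal line vanishes by Jordan's lemma. On the cut, $R^{\rm in}$ and $A^{\rm ref}$ are real. We obtain the exact formula
$$
(-1)^\ell G(x+q;x)=\int_0^{\sigma_0}d\sigma\,w(\sigma)\,y(\sigma,x)\,e^{-\sigma q}+g(q;x), \tag{7}
$$
where
$$
\begin{gathered}
w=-\frac{{\rm Im}\,S(-i\sigma+0)}{2\pi\sigma},\qquad y=\frac{e^{-\sigma x}R^{\rm in}_{-i\sigma}}{A^{\rm ref}},\\
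g=-{\rm Re}\int_{-i\sigma_0}^{\infty-i\sigma_0}\frac{d\omega}{2\pi i\omega}\,S\,e^{-i\omega(q+x)}R^{\rm up}.
\end{gathered} \tag{8}
$$
The remainder $g$ contains all QNMs and the rest of the cut. Equation (5) gives $w=1+O(\sigma\ln\sigma)$.

The potential is analytic and $O(|x|^{-2})$ for large ${\rm Re}\,x$. Solve the Volterra equation for $e^{-i\omega x}R^{\rm up}$ along the upward vertical ray from $x$, where its kernel is bounded by $1/|\omega|$. This gives $e^{-i\omega x}R^{\rm up}=1+O(1/|\omega|x)$, and Cauchy's estimate bounds the derivative. Hence $g$ has a limit $g_\infty(q)$ as $x\to\infty$, with
$$
|g|+x|g-g_\infty|+x^2|\partial_xg|\le Ce^{-\sigma_0q}. \tag{9}
$$

For the cut we claim that, uniformly in $0<\sigma\le\sigma_0$,
$$
y=y_0(\sigma x)(1+\epsilon),\qquad y_0(z)=2ze^{-z}i_\ell(z),\qquad |\epsilon|+x|\partial_x\epsilon|\le C\frac{\ln x}{x}, \tag{10}
$$
where $i_\ell$ is the modified spherical Bessel function. The leading form goes back to Leaver [1].

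To bound the error, let $Y=\sigma^{-\ell}x\,i_\ell(\sigma x)$, which solves the radial equation with potential $L/x^2$. The ratio $Z=R^{\rm in}/Y$ obeys $(Y^2Z')'=\delta V\,Y^2Z$, with $\delta V=V-L/x^2=O(x^{-3}\ln x)$. Since $Y/x^{\ell+1}$ is nondecreasing, integration from a fixed $x_0$ gives
$$
|Z'(x)|\le\left(\frac{x_0}{x}\right)^{2\ell+2}|Z'(x_0)|+\int_{x_0}^x\left(\frac{x'}{x}\right)^{2\ell+2}|\delta V\,Z|\,dx' .
$$
By Gronwall's inequality $Z$ is bounded, and so $Z'=O(x^{-2}\ln x)$ uniformly on $[0,\sigma_0]$. The limit of $Z$ as $x\to\infty$ is therefore continuous in $\sigma$. It is nonzero at $\sigma=0$, where $R^{\rm in}\propto R_0$, and stays nonzero if we take $\sigma_0$ small enough. Dividing by this limit proves Eq. (10).

We will use that $0<y_0<1$, that $y_0=O(z^{\ell+1})$ at small $z$, and that $1-y_0$ and $zy_0'$ are $O(1/z)$ at large $z$.

### C. High multipoles

Now fix $r\ge6$ and let $\lambda=\ell+\frac12$ be large. Write $\rho=r/\sqrt f$.

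*Tunneling bound.* By causality, a Dirichlet wall at $x=0$ leaves $G$ unchanged for $s<x$. With the wall, $\hat G$ becomes $\hat G_D=\varphi/2i\omega$, up to a phase independent of $x$. Here $\varphi$ is the real solution with $\varphi(0)=0$, $\varphi'(0)>0$ and amplitude 2 at infinity. For real $\omega$ and $p=|\omega|\rho/\ell$, we claim
$$
|\varphi|+\frac{|\varphi'|}{\ell+|\omega|}\le C\ell\,e^{-\ell T(p)},\qquad T(p)=\int_{\min(p,1)}^1\frac{\sqrt{1-\alpha^2}}{\alpha}\,d\alpha . \tag{11}
$$
Evaluating the integral shows that $e^{-T}\le\min(1,ep/2)$.

For $r\ge6$, the potential decreases, satisfies $V\ge\ell^2/\rho^2$, and obeys $V(x')\ge V(x)$ for $0\le x'\le x$. Also $d\rho/dx\le1$. The quantity $E=\varphi'^2+(\omega^2-V)\varphi^2$ has $E'=-V'\varphi^2\ge0$, so $E\le4\omega^2$. There are two cases.

1. Suppose $\omega^2<V(x)$, and let $x_t$ be the outer turning point. Then $\varphi$ is positive and convex on $(0,x_t]$, so $\varphi(x_t)\le x_t\varphi'(x_t)\le2|\omega|x_t\le4\sqrt L$. Comparison with constant potentials gives $\sqrt{V-\omega^2}\le\varphi'/\varphi\le C\ell$ on $[x,x_t]$. Equation (11) follows because $\int_x^{x_t}\sqrt{V-\omega^2}\,dx'\ge\ell T(p)$.
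2. Suppose $\omega^2\ge V(x)$, so that $T=0$. Then $|\varphi'|\le2|\omega|$ on $[x,\infty)$, and $\varphi^2\le8$ wherever $V\le\omega^2/2$. Either this condition holds at $x$, or $|\omega|\le C\ell$ and it holds at radius $2r$. Equation (11) follows in both cases.

*Ray expansion.* With $\xi=1/r$, the homogeneous equation is $(\Box-\lambda^2+\frac14+6\xi)\Psi=0$ in the metric
$$
\rho^{-2}(-dt^2+dx^2)=-\xi^2(1-2\xi)du^2+2\,du\,d\xi .
$$
This metric is regular at null infinity, and $-2G$ is its Riemann function. Casals and Nolan showed that causally related exterior points are joined by a unique geodesic [15]. We need this property with one endpoint at infinity.

Past-directed timelike geodesics from the observer are projections of Schwarzschild light rays, and their proper time $\eta$ is the swept angle. A ray with impact parameter $b$ and its Jacobi field $D=\partial\xi/\partial(1/b)$ satisfy
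$$
\xi_{\eta\eta}=(3\xi-1)\xi,\qquad D_{\eta\eta}=(6\xi-1)D, \tag{12}
$$
with $\xi=D=0$, $\xi_\eta=1/b$ and $D_\eta=1$ at $\eta=0$. Since $(\xi D_\eta-\xi_\eta D)_\eta=3\xi^2D$, the ratio $D/\xi$ increases. Thus $D>0$ throughout the exterior, and there are no conjugate points.

Positivity of $D$ also implies that only one ray reaches a given radius at a given $\eta$. Its travel time $s$ increases with $\eta$, because $\partial_s\eta=1/b$. The geodesic is therefore unique, and
$$
(\partial_s\eta)^2-(\partial_x\eta)^2=\rho^{-2},\qquad b\le\rho . \tag{13}
$$

Under these conditions the Riemann function has the Hadamard–Bessel expansion $\sum_ka_k(\eta/\lambda)^kJ_k(\lambda\eta)$, with smooth coefficients and $a_0=\sqrt{\eta/D}$ [15, 16]. After truncation at order $k$, the error has zero characteristic data and an $O(\lambda^{-k})$ source on a compact region. Energy estimates then show that the expansion is asymptotic and can be differentiated. Away from $s=-x$, it begins with
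$$
G=-\frac{\cos(\lambda\eta-\pi/4)}{\sqrt{2\pi\lambda D}}+O(\lambda^{-3/2}). \tag{14}
$$

## III. Prompt Response from Inspiraling Sources

On a circular orbit, $F=e^{-i\omega t}$ with $\omega=mr^{-3/2}$. Each waveform component is then $e^{-i\omega u}$ times the Fourier transform of its kernel, which we denote by a hat.

### A. Circular orbits at large radius

At fixed $\ell$, uniformly for $|\omega|\le Cr^{-3/2}$, we find
$$
\boxed{\hat G^{\rm L}=\hat G-\hat G^{\rm P}=(-1)^\ell e^{i\omega x}\left[\ln r+c_\ell+\frac{2i\omega r}{L}+O\!\left(\frac{\ln^2r}{r}\right)\right]} \tag{15}
$$
with a constant fixed by real-frequency scattering:
$$
c_\ell=\beta_\ell+\gamma-2H_\ell-\ln2-\frac1{2\pi}\int_0^\infty\frac{1-{\rm Re}\,S(\omega)}{\omega^2}\,d\omega . \tag{16}
$$

To derive this, transform Eq. (7):
$$
(-1)^\ell e^{-i\omega x}\hat G^{\rm L}=\int_0^{\sigma_0}\frac{w\,y\,d\sigma}{\sigma-i\omega}+\int_0^\infty g\,e^{i\omega q}dq . \tag{17}
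$$
By Eqs. (9) and (10), replacing $y$ by $y_0$ and $ge^{i\omega q}$ by $g_\infty$ costs $O(\ln^2r/r)$. In the term proportional to $w-1$, replacing $y_0/(\sigma-i\omega)$ by $1/\sigma$ has the same cost, since both $1-y_0$ and $\omega/(\sigma-i\omega)$ are $O(\min(1,1/\sigma x))$. What remains is
$$
\int_0^{\sigma_0}\frac{y_0(\sigma x)\,d\sigma}{\sigma-i\omega}+N,\qquad N=\int_0^{\sigma_0}\frac{w-1}{\sigma}d\sigma+\int_0^\infty g_\infty\,dq .
$$

For the first term, use $(\sigma-i\omega)^{-1}=\sigma^{-1}+i\omega\sigma^{-2}+O(\omega^2\sigma^{-3})$ and
$$
\int_0^\infty e^{-\delta z}y_0(z)\frac{dz}{z}=2Q_\ell(1+\delta).
$$
This Legendre function equals $\ln(2/\delta)-2H_\ell+o(1)$ as $\delta\to0$, and its integral over $\delta>0$ is $2/L$. The first term is therefore
$$
\ln(2\sigma_0x)+\gamma-2H_\ell+2i\omega x/L+O(1/r).
$$

For the second term, Eq. (8) gives
$$
N+\ln\frac{\sigma_0}{\delta}=\frac1{2\pi}{\rm Re}\int_{-i\delta}^{\infty}\frac{S-1}{\omega^2}\,d\omega+o(1).
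$$
The path runs down the cut and then along ${\rm Im}\,\omega=-\sigma_0$. Subtracting 1 from $S$ changes only the imaginary part. Deform the path into a quarter circle of radius $\delta$ and the real axis. By Eq. (5), the quarter circle contributes $\beta_\ell-\ln4\delta$. Both $\delta$ and $\sigma_0$ cancel, which proves Eqs. (15) and (16).

Comparison with Eq. (6) gives
$$
\left|\frac{\Psi^{\rm P}}{\Psi}\right|\sim\frac{(2\ell+1)!!}{|m|^\ell}\,r^{\ell/2-1}\ln r . \tag{18}
$$
The logarithm comes entirely from the tail. A QNM with excitation factor $B_n=A^{\rm ref}/(2\omega\,\partial_\omega A^{\rm inc})|_{\omega_n}$ contributes $iB_ne^{i\omega x}[1+O(1/r)]/(\omega_n-\omega)$, which stays bounded. The hierarchy found in [9] thus does not persist to the early inspiral, where the tail exceeds any finite set of QNMs and cancels the prompt response.

The same happens for a physical point mass. Its even-parity source acts on the kernel as $\partial_x+L/2r$, up to normalization and relative corrections $O(v^2)$ [17]. Derivatives also act on the step functions, as in [5]. The $x$ derivative of the right side of Eq. (17) is $[1+O(v)]/r$, by Eqs. (9) and (10) and $\int_0^\infty y_0'dz=1$. For $\ell=m=2$, the operator gives $8/(5r)$ on Eq. (6). The dominant strain mode therefore obeys
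$$
\frac{h^{\rm P}_{22}}{h_{22}}=1-\frac{15}{8}\left(\ln r+c_2+\frac13\right)+O(v\ln v), \tag{19}
$$
with $c_2$ evaluated for the Zerilli equation.

### B. Radial infall and other slow trajectories

Label a trajectory by its advanced time $\tau=t+x_p$, and set $\mathcal F=F/(1+\dot x_p)$. Let $r$ be its radius at $\tau=u$. Assume that, for all $\tau\le u$,
$$
r_p\ge r/C,\quad \left|\frac{dr_p}{d\tau}\right|\le Cr_p^{-1/2},\quad |\mathcal F|\le F_0,\quad \left|\frac{d\mathcal F}{d\tau}\right|\le CF_0r^{-3/2}.
$$
Then
$$
\Psi^{\rm L}(u)=(-1)^\ell\mathcal F(u)(\ln r+c_\ell)+O(F_0r^{-1/2}). \tag{20}
$$

Indeed, $\Psi^{\rm L}$ is the $q$ integral of Eq. (7) with the source evaluated at $\tau=u-q$. We compare it with a source frozen at $q=0$. The $g$ term changes by $O(F_0/r)$. For the cut, $x_p\le C(r+q^{2/3})$ implies
$$
\int_0^\infty e^{-\sigma q}\min(1,\sigma x_p)^{\ell+1}dq\le\frac C\sigma\min(1,\sigma r+\sigma^{1/3})^{\ell+1}.
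$$
The range $\sigma<r^{-3/2}$ therefore contributes $O(F_0r^{-(\ell+1)/2})$. In the remaining range, replacing $y$ by $y_0$ costs $O(F_0\ln^2r/r)$. One integration by parts in $q$ then bounds the change by
$$
CF_0r^{-3/2}\int_0^\infty\min(1,\sigma r)^{\ell+1}\frac{d\sigma}{\sigma^2}=O(F_0r^{-1/2}).
$$
Equation (15) at $\omega=0$ completes the derivation.

For example, take radial infall from rest at infinity with the source $F=f^2/r^2$ of [9]. The Newtonian $\ell=2$ signal is $1/(15r^2)$, so the late part exceeds it by a factor $15\ln r+O(1)$.

### C. Sum over multipoles

Fix any stable circular orbit. Uniformly for $|m|\le\ell$,
$$
\boxed{\hat G^{\rm P}=\frac{ie^{i\omega x}}{\sqrt{8\pi\lambda D}}\sum_\pm\frac{e^{\pm i\theta}}{\omega\pm\lambda/b}+O(\lambda^{-5/2}),\qquad \theta=\lambda\eta-\frac\pi4} \tag{21}
$$
where $\eta$, $b$ and $D$ belong to the ray that arrives at the edge of the prompt window, $s=x$.

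To see this, take a smooth cutoff $\chi(s)$ that equals 1 on $[-2x,0]$ and is supported in $(-3x,x/2)$. The transform of $\chi G$ is the convolution of $\hat G_D$ with the rapidly decaying $\hat\chi$. The orbit has $p\le(r-2)^{-1/2}\le1/2$. By Eq. (11), $\hat G_D$ is exponentially small for $p\le3/4$ and polynomially bounded elsewhere. The convolution is therefore smaller than any power of $1/\lambda$, and so is its $x$ derivative.

In the rest of the window, the expansion (14) applies. The phases $\omega s\pm\lambda\eta$ have no stationary points, since $|\omega|\le\lambda/2b$. Integration by parts leaves the boundary term (21).

For $m=\ell$ the two terms have unequal moduli, so $|\hat G^{\rm P}|$ is of exact order $\ell^{-3/2}$. This decay is too slow for a finite energy flux. The odd-parity luminosity of a point mass is [17]
$$
\dot E\propto\sum_{\ell m}\frac{\omega^2\,|\partial_\vartheta Y_{\ell m}(\pi/2,0)|^2}{L(L-2)}\,|\partial_r(r\hat G)|^2 . \tag{22}
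$$
Differentiating Eq. (21) gives
$$
\partial_x\hat G^{\rm P}=-\frac{e^{i\omega x}}{\sqrt{8\pi\lambda D}}\sum_\pm\frac{\omega\pm\lambda\eta_1}{\omega\pm\lambda/b}\,e^{\pm i\theta}+O(\lambda^{-3/2}),
$$
where $\eta_1=(\partial_s+\partial_x)\eta$ is positive by Eq. (13).

For $|m|\le\varepsilon\ell$ with small fixed $\varepsilon$, the real part of the sum has modulus at least $b\eta_1|\cos\theta|$. In this range $|\partial_\vartheta Y_{\ell m}|^2\sim\lambda\sqrt{\lambda^2-m^2}/\pi^2$ for odd $\ell+m$. Each $\ell$ thus contributes at least a positive constant times $\cos^2\theta$, up to $O(1/\ell)$. Finally, $2\cos^2\theta=1+\sin[(2\ell+1)\eta]$, and the sine has bounded partial sums. **The luminosity of the standard prompt response therefore diverges at least linearly in $\ell_{\max}$, for every $r\ge6$.**

## IV. Subtracted Prompt Response

Both defects are caused by the cut at $s=|x|$. By Eq. (4), the moments of $G$ below order $\ell$ vanish, which is why a slow source radiates weakly. The two pieces in Eq. (3) lack this property, so even a static source produces two large signals that cancel. We now give each piece the correct moments.

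### A. Definition and exact properties

Choose a smooth edge $s_0(x)\ge|x|$, with $|s_0'|\le1$ and $s_0=|x|$ for $|x|\ge1$. Set $q=s-s_0$. Let $K$ be the $\ell$-fold time integral of $G$ starting from the wavefront. We define
$$
\boxed{G^{\rm P}_{\rm sub}=\partial_s^\ell\big[\Theta(-q)K+\kappa\,\delta(q)\big],\qquad \kappa=-\frac{R_0}{(2\ell+1)!!}-\int_{-x}^{s_0}K\,ds} \tag{23}
$$
and $G^{\rm L}_{\rm sub}=G-G^{\rm P}_{\rm sub}$. This split is exact and causal. Its prompt part needs only $R_0$ and the kernel inside the window.

By the choice of $\kappa$ and Eq. (4), $\hat G^{\rm P}_{\rm sub}$ agrees with $\hat G$ through order $\omega^\ell$. It differs from $\Theta(-q)G$ only by terms $\delta^{(k)}(q)$ with $k\le\ell$. These two facts fix the terms uniquely:
$$
G^{\rm L}_{\rm sub}=\Theta(q)G-\sum_{k=0}^{\ell}\frac{(-1)^k}{k!}\,\delta^{(k)}(q)\int_0^\infty q'^k\,G(s_0+q';x)\,dq' . \tag{24}
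$$
The decay $s^{-\ell-2}$ makes exactly these $\ell+1$ moments finite.

Three properties follow for any smooth timelike trajectory and smooth $F$, including plunges.

*Smoothness.* The functions $t-x_p$ and $t+s_0(x_p)$ are smooth and have positive derivatives. Both components are therefore smooth in $u$, also when the particle crosses $x=0$.

*Modes.* Subtracting moments as in Eq. (24) turns $\Theta(q)e^{-\zeta q}$ into $(-\partial_s/\zeta)^{\ell+1}[\Theta(q)e^{-\zeta q}]$, as a Fourier transform shows. The derivatives pass through the trajectory integral. If $\Psi_n$ is the dynamically excited mode computed with edge $s_0$, then
$$
\Psi_{n,\rm sub}=\left(\frac{i\partial_u}{\omega_n}\right)^{\ell+1}\Psi_n . \tag{25}
$$
Free ringing $e^{-i\omega_nu}$ is unchanged, while a mode driven at frequency $\omega$ is multiplied by $(\omega/\omega_n)^{\ell+1}$.

At the ISCO with $\ell=m=2$ we have $\omega=0.136$, and the tabulated frequencies [18] give $|\omega_0|=0.384$ and $|\omega_6|=1.454$. The driven fundamental mode is reduced by a factor of about 22. The first overtone omitted in [9] is reduced by a factor of about 1200.

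*Final plunge.* For $x\le-1$ the window is empty, and only $\kappa$ survives in Eq. (23). Once the particle has entered this region for good,
$$
\Psi^{\rm P}_{\rm sub}(u)=-\frac1{(2\ell+1)!!}\,\partial_u^\ell\left[\frac{R_0(r_p)F}{1-\dot x_p}\right]_{t-x_p=u}. \tag{26}
$$
For $\ell=2$ we have $R_0=r^3$, and this is the quadrupole formula evaluated on the curved light cone. With the source of [9] it decays as $e^{-u/2}$. That rate describes this component only; terms at such redshift rates cancel in the full waveform [19].

### B. Circular orbits at large radius

Applying Eq. (24) to Eq. (7) gives
$$
\hat G^{\rm L}_{\rm sub}=(-1)^\ell e^{i\omega x}(i\omega)^{\ell+1}\left[\int_0^{\sigma_0}\frac{w\,y\,d\sigma}{\sigma^{\ell+1}(\sigma-i\omega)}+O(1)\right]. \tag{27}
$$
The $O(1)$ term comes from $g$, by Taylor's theorem and Eq. (9). Relative to Eq. (6), it is $O(\omega r^{-\ell-1})=O(v^{2\ell+5})$. The subtracted prompt response and the low-frequency cut thus reconstruct the signal to that order without any QNMs. For the quadrupole the error is $O(v^9)$.

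To evaluate the cut, write
$$
y_0(z)=\frac{2z^{\ell+1}}{(2\ell+1)!!}\left\langle e^{-z(1-\alpha)}\right\rangle ,
$$
where the average has weight proportional to $(1-\alpha^2)^\ell$ on $[-1,1]$. Replacing $wy$ by $y_0$ and extending the integral to infinity changes it by $O(x^\ell\ln^2x)$. We then use
$$
\int_0^\infty\frac{e^{-a\sigma}d\sigma}{\sigma-i\omega}=-\gamma-\ln(-ia\omega)+O(a\omega\ln|a\omega|)
$$
with $a=x(1-\alpha)$, together with $\langle\ln(1-\alpha)\rangle=\ln2+H_\ell-H_{2\ell+1}$. Dividing by Eq. (6) yields
$$
\boxed{\frac{\Psi^{\rm L}_{\rm sub}}{\Psi}=\pi|\omega|+2i\omega\left[\ln(2|\omega|r)+\gamma+H_\ell-H_{2\ell+1}\right]+O(v^4\ln v)} \tag{28}
$$
This is the hereditary tail factor of PN theory [20], with the scale of the logarithm set by $r$. For $m=2$, twice its real part is the known $4\pi v^3$ correction to the flux [13]. It follows that $\Psi^{\rm P}_{\rm sub}/\Psi=1+O(v^3\ln v)$.

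The number of subtractions is optimal. With only $j$ of them, $1\le j\le\ell$, the late part has leading modulus $|\omega x|^j\int_0^\infty y_0z^{-j-1}dz$. This is of relative order $v^{j+2-\ell}$, larger than the physical tail. Conversely, a kernel of finite duration has an entire transform, so no prompt response can absorb the $\omega^{\ell+1}\ln\omega$ term of $\hat G$.

### C. Sum over multipoles

For every fixed $r\ge6$ and all $|m|\le\ell$,
$$
\boxed{|\hat G^{\rm P}_{\rm sub}|+|\partial_x\hat G^{\rm P}_{\rm sub}|\le e^{C\sqrt\ell}\left(\frac{e}{2\sqrt{r-2}}\right)^{\ell}} \tag{29}
$$

To prove this, transform Eq. (23):
$$
\hat G^{\rm P}_{\rm sub}=(-i\omega)^\ell\left[\int_{-x}^xK\,(e^{i\omega s}-e^{i\omega x})\,ds-\frac{R_0e^{i\omega x}}{(2\ell+1)!!}\right]. \tag{30}
$$
The integrand vanishes at both ends, so $\partial_x$ produces no boundary terms. All zeros of $R_0$ lie in $[0,2)$, so $R_0\le r^{\ell+1}$ and $\partial_rR_0\le(\ell+1)r^\ell$. Also $(2\ell+1)!!\ge(2\ell/e)^\ell$.

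Inside the window we may compute $K$ from the Dirichlet kernel $G_D$. Let $K_1$ be the causal function with transform $\hat G_D/(1-i\omega)^\ell$. Equation (11) and $e^{-\ell T}\le(ep/2)^{\ell-1}$ give
$$
|\hat K_1|+|\partial_x\hat K_1|\le\frac{C\ell^3}{|1-i\omega|}\left(\frac{e\rho}{2\ell}\right)^\ell .
$$
By Plancherel's theorem, $K_1$ and $\partial_xK_1$ have $L^2$ norms at most $C\ell^3(e\rho/2\ell)^\ell$.

Now $K=(1+I)^\ell K_1$, where $I$ denotes integration from the wavefront. On a window of length $2x$,
$$
\|(1+I)^\ell\|\le\sum_j\binom\ell j\frac{(2x)^j}{j!}\le\sum_j\frac{(2x\ell)^j}{j!^2}\le e^{2\sqrt{2x\ell}} .
$$
The Cauchy–Schwarz inequality then bounds Eq. (30) and its derivative by $e^{C\sqrt\ell}(e|\omega|\rho/2\ell)^\ell$. Since $|\omega|\rho/\ell\le(r-2)^{-1/2}$, this proves Eq. (29).

The base in Eq. (29) is at most $e/4<1$. The luminosity (22) of the subtracted prompt response therefore converges geometrically on all stable circular orbits. Because the full luminosity is finite, that of the subtracted late part is finite too.

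## V. Conclusion

We have obtained analytic laws for the prompt response of orbiting sources. At large radius it cancels a logarithmically growing tail, Eq. (15). At large $\ell$ it is controlled by one light ray at the edge of its window, Eq. (21), and its energy flux cannot be summed. The partial cancellation observed in [9] becomes nearly complete in both limits.

Moving $\ell+1$ moments from the late part into the prompt response removes both effects. The resulting decomposition is exact for any trajectory. It separates the direct radiation from the PN tail in the inspiral, is smooth through the plunge, and leaves the free ringing unchanged.

Our asymptotic estimates have unspecified constants and do not predict the ratio 1.2 at the ISCO. They treat all QNMs together through the remainder $g$, so they neither use nor prove convergence of the overtone series at the window edge. The bound on the multipole sum remains to be extended to even parity. A further step is Kerr spacetime, where the frequency dependence of the spheroidal harmonics must be included in the subtraction.
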